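\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{teorI*}{Theorem I}
\newtheorem*{teorII*}{Theorem II}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[teor]{Setting}
\newtheorem{rem}[teor]{Remark}
\newtheorem{ejem}[teor]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\soc}{soc}
\newcommand{\la}{\Lambda}
\newcommand{\ga}{\Gamma}
\newcommand{\lamod}{\Lambda\mbox{\rm-mod}}
\newcommand{\gamod}{\Gamma\mbox{\rm-mod}}
\newcommand{\pinf}{\mathcal{P}^{<\infty}}
\newcommand{\qhat}{\widehat{q}}

\title[Lifting approximations from a corner algebra]{Contravariant finiteness by lifting approximations from a corner algebra}
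\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be an idempotent in a basic Artin algebra $\la$. Under two finiteness conditions on $e$, Huisgen-Zimmermann, Nazemian and Saor\'\i n proved that the modules of finite projective dimension are contravariantly finite over $\la$ exactly when they are so over $e\la e$. They also matched the minimal approximations over the two algebras. We give a short, elementary proof of their theorem in its complete form. An explicit formula lifts every $e\la e$-map $X\to eM$ to a $\la$-map with target $M$, and the universal property of this lift accounts for both implications and for minimality. The same construction shortens the proof that iterated strong tilting can be tested on $e\la e$.
\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification: 16G10, 16E10, 16D90}

\section{Introduction}

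{\it Contravariantly finite\/} subcategories go back to Auslander and Smal\o\ \cite{AS}. For an Artin algebra $\la$, a prominent candidate is the category $\pinf(\lamod)$ of finitely generated left modules of finite projective dimension. Auslander and Reiten \cite{AR} showed that its contravariant finiteness bounds the finitistic dimension and amounts to the existence of a {\it strong tilting module\/}. The property can fail \cite{IST}, and it is hard to recognize.

The main theorem of Huisgen-Zimmermann, Nazemian and Saor\'\i n \cite[Theorem 4.6; Theorem B in their introduction]{HNS} moves the question to a smaller algebra. Our purpose is to give a simpler proof of it. Let $\la$ be basic, with radical $J$, let $e\in\la$ be an idempotent, and put $\ga=e\la e$.

\begin{teorI*}
{\rm (\cite{HNS}; the complete version is Theorem \ref{main}.)} Assume that $\pdim_\la \la(1-e)/J(1-e)$ and $\pdim_\ga e\la(1-e)$ are finite. Then $\pinf(\lamod)$ is contravariantly finite if and only if $\pinf(\gamod)$ is. The minimal approximations of a $\la$-module $M$ and of the $\ga$-module $eM$ exist simultaneously, and each is obtained explicitly from the other.
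\end{teorI*}

The proof in \cite{HNS} first constructs a maximal essential extension of a morphism, by means of the torsion theories and the Giraud subcategory attached to $e$. It then treats torsionfree modules through two pushout arguments, and reaches all modules through the Auslander--Reiten reduction to simples.

We use one formula instead. For any $\ga$-map $q\colon X\to eM$, set
\[
M_q=\{(y,\varphi)\in M\oplus\Hom_\ga(e\la,X)\mid q(\varphi(a))=ay \text{ for all } a\in e\la\}.
\]
A map $h\colon N\to M$ factors through the projection $M_q\to M$ exactly when its restriction $eN\to eM$ factors through $q$ (Lemma \ref{lift}). A brief induction shows that $N$ and $eN$ have finite projective dimension simultaneously (Lemma \ref{pd}). Theorem I follows, for all $M$ at once. Beyond elementary module theory, the only input is the existence and uniqueness of minimal versions of approximations. The maximal extension of \cite{HNS} is no longer a tool; we identify it afterwards as $M_q$.

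The case $M=0$ of the same lemma leads quickly to \cite[Theorem C]{HNS}.

\begin{teorII*}
{\rm (\cite{HNS}; see Theorem \ref{tilt} and Corollary \ref{iterate}.)} Under the hypotheses of Theorem I, strong tilting can be iterated indefinitely for $\lamod$ if and only if it can be for $\gamod$.
\end{teorII*}

The periodicity of such iterations \cite[Theorem A]{HNS} does not involve $e$ and already has a short proof. We neither use nor reprove it.

The ingredients have precedents. The module $M_q$ is a pullback, and this pullback occurs in \cite{HNS} in the language of localization. It describes the maximal extension in their Proposition 2.7, and their Remark 4.9 obtains it for arbitrary modules as a consequence of the main theorem. Its universal property is that of a {\it cartesian morphism\/}, and forming such morphisms by pullback along the unit of a reflection is standard in category theory; compare \cite{CHK}. Our contribution is to verify this property first and to derive the whole theorem from it. Lemma \ref{pd} is contained in \cite[Lemma 4.3]{HNS}, its easier half being due to Fuller and Saor\'\i n \cite{FS}. Descent of contravariant finiteness along a functor with a right adjoint is well known; see \cite[Lemma 3.7]{MXZ}. For ascent there are gluing theorems over triangular matrix rings \cite{Sm} and along recollements \cite[Proposition 3.1]{Zh}, \cite[Theorem 1.2]{YQ}. The latter impose exactness or vanishing conditions on the functors which are not among the hypotheses of Theorem I.

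Section 2 fixes terminology and constructs the lift. Section 3 proves the main theorem. Section 4, which is not needed for that proof, deals with strong tilting.

\section{Notation and the lifting lemma}

Modules are finitely generated left modules, and maps are composed from right to left. The functor $M\mapsto eM$ from $\lamod$ to $\gamod$ is exact. We write $eh\colon eN\to eM$ for the restriction of $h\colon N\to M$, and we identify $e(\la e\otimes_\ga X)$ with $X$. Let $\Delta(M)$ be the largest submodule of $M$ killed by $e$, and call $M$ {\it torsionfree\/} if $\Delta(M)=0$. The module $M/\Delta(M)$ is always torsionfree.

\subsection{Approximations}\label{approx}
Over either algebra, an {\it approximation\/} of $M$ will mean a right $\pinf$-approximation. This is a map $p\colon A\to M$ with $\pdim A<\infty$ through which every map $N\to M$ with $\pdim N<\infty$ factors. The category $\pinf$ is {\it contravariantly finite\/} if every module has one. An approximation $p$ is {\it minimal\/} if each $u\in\End(A)$ with $pu=p$ is invertible. If $M$ has an approximation, then it has a minimal one. The latter is unique up to isomorphism over $M$, and its domain has the least possible length \cite{AS}.

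\subsection{Lifting a map from the corner}
For $X\in\gamod$, the group $\Hom_\ga(e\la,X)$ is a finitely generated $\la$-module under $(\lambda\varphi)(a)=\varphi(a\lambda)$. Given $M\in\lamod$ and a $\ga$-map $q\colon X\to eM$, the set $M_q$ displayed in the introduction is a submodule of $M\oplus\Hom_\ga(e\la,X)$. Define
\[
\qhat\colon M_q\longrightarrow M,\qquad (y,\varphi)\longmapsto y.
\]

\begin{lema}\label{lift}
{\bf (a)} The rule $(y,\varphi)\mapsto\varphi(e)$ identifies $eM_q$ with $X$, and $e\qhat$ with $q$.

\noindent{\bf (b)} Let $h\colon N\to M$ be a $\la$-map and $g\colon eN\to X$ a $\ga$-map with $eh=qg$. There is a unique $\la$-map $u\colon N\to M_q$ such that $\qhat u=h$ and $eu=g$.

\noindent{\bf (c)} A submodule $U\subseteq M_q$ with $\qhat(U)=0$ and $eU=0$ is zero.
\end{lema}

\begin{proof}
(a) Let $(y,\varphi)\in M_q$ and $x=\varphi(e)$. Then $ey=q(x)$, and $\varphi(ae)=(ae)x$ for $a\in e\la$, because $ae\in\ga$. Thus
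\[
e\cdot(y,\varphi)=\bigl(q(x),\ a\mapsto (ae)x\bigr).
\]
Conversely, for each $x\in X$ the pair on the right lies in $M_q$ and is fixed by $e$. So the stated rule is a $\ga$-linear bijection which carries $e\qhat$ to $q$.

(b) Suppose that $u$ exists, and write $u(z)=(h(z),\varphi_z)$. For $a\in e\la$ we have $az\in eN$, and (a) identifies $u(az)=au(z)$ with $(a\varphi_z)(e)=\varphi_z(a)$. This forces
\[
\varphi_z(a)=g(az).
\]
Conversely, define $u$ by this formula. Its values lie in $M_q$, since $qg(az)=h(az)=ah(z)$. It is $\la$-linear, since $\varphi_{\lambda z}(a)=\varphi_z(a\lambda)$. Finally $eu=g$, since $\varphi_z(e)=g(z)$ for $z\in eN$.

(c) Both the inclusion $U\to M_q$ and the zero map satisfy (b) for $h=0$, $g=0$.
\end{proof}

\section{Reducing contravariant finiteness to the corner}

\subsection{The setting}

\begin{setting}\label{setting}
From now on we assume:
\[
\text{{\bf (i)}}\ \ \pdim_\la \la(1-e)/J(1-e)<\infty,\qquad
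\text{{\bf (ii)}}\ \ \pdim_\ga e\la(1-e)<\infty .
\]
\end{setting}

\begin{lema}\label{pd}
For $M\in\lamod$, we have $\pdim_\la M<\infty$ if and only if $\pdim_\ga eM<\infty$.
\end{lema}

\begin{proof}
By (ii), the $\ga$-module $e\la=\ga\oplus e\la(1-e)$ has finite projective dimension. So $e$ turns a finite projective resolution of $M$ into a finite resolution of $eM$ by modules of finite projective dimension.

For the converse we use induction on $d=\pdim_\ga eM$, with $\pdim 0=-1$. If $eM=0$, all composition factors of $M$ are summands of $\la(1-e)/J(1-e)$, and (i) applies. Otherwise take a projective cover $\pi\colon Q\to eM$, and let
\[
h\colon \la e\otimes_\ga Q\longrightarrow M,\qquad b\otimes x\longmapsto b\pi(x).
\]
Since $eh=\pi$, we have $e\Coker h=0$ and $\pdim_\ga e\Ker h=d-1$. By induction, $\Ker h$ and $\Coker h$ have finite projective dimension. As the domain of $h$ is projective, so does $\Img h$, and hence so does $M$.
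\end{proof}

\subsection{The main theorem}

Part (3) below uses a definition from \cite[Section 2.5]{HNS}. Given $f\colon C\to M$, a pair $(L,h)$ is {\it eligible\/} if $L$ is an essential extension of $C$ with $e(L/C)=0$ and $h\colon L\to M$ extends $f$. Write $(L,h)\preceq(L',h')$ if $h=h'u$ for some monomorphism $u\colon L\to L'$. Since lengths are finite, this is a partial order on the set $\mathcal{E}_f$ of eligible pairs taken up to isomorphism over $M$. The elements of $\mathcal{E}_f$ are the {\it essential $\Delta$-extensions\/} of $f$.

\begin{teor}\label{main}
In Setting \ref{setting}, $\pinf(\lamod)$ is contravariantly finite in $\lamod$ if and only if $\pinf(\gamod)$ is contravariantly finite in $\gamod$. Moreover, the following hold for every $M\in\lamod$.
\begin{enumerate}
\item If $p\colon A\to M$ is an approximation, so is $ep\colon eA\to eM$. If $p$ is minimal, so is $ep$.
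\item If $q\colon X\to eM$ is an approximation, so is $\qhat\colon M_q\to M$. If $q$ is minimal, so is $\qhat$.
\item Let $M$ be torsionfree and $q\colon X\to eM$ a minimal approximation. Put $C=(\la e\otimes_\ga X)/\Delta(\la e\otimes_\ga X)$, and let $f\colon C\to M$ be induced by $b\otimes x\mapsto bq(x)$. Then $\mathcal{E}_f$ has a maximum, represented by $(M_q,\qhat)$. Hence every representative of this maximum is a minimal approximation of $M$.
\end{enumerate}
\end{teor}

Assertions (1) and (2) of \cite[Theorem 4.6]{HNS} are, respectively, our (1) for torsionfree $M$ and our (3).

\begin{proof}
(2) As $eM_q=X$, Lemma \ref{pd} gives $\pdim M_q<\infty$. Let $h\colon N\to M$ be a map with $\pdim N<\infty$. Then $\pdim eN<\infty$, so $eh$ factors through $q$. By Lemma \ref{lift}(b), $h$ factors through $\qhat$.

Let $q$ be minimal and $\qhat u=\qhat$. Then $q\circ eu=q$, so $eu$ is invertible. Thus $\Ker u$ is killed by both $e$ and $\qhat$, and it vanishes by Lemma \ref{lift}(c). Since $M_q$ has finite length, $u$ is invertible.
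\smallskip

(1) We have $\pdim eA<\infty$ by Lemma \ref{pd}. Let $g\colon Z\to eM$ be a map with $\pdim Z<\infty$. Then $\pdim M_g<\infty$, so $\widehat g$ factors through $p$, and therefore $g=e\widehat g$ factors through $ep$.

In particular, $eM$ has a minimal approximation $q$. If $p$ is minimal, then $p\cong\qhat$ by (2) and uniqueness. Hence $ep\cong q$ is minimal.
\smallskip

Every $\ga$-module $Y$ has the form $eM$, with $M=\la e\otimes_\ga Y$. So (1) and (2) prove the asserted equivalence.
\smallskip

(3) The module $C$ is torsionfree, $eC=X$, and $ef=q$. Any eligible pair $(L,h)$ therefore has $eL=X$ and $eh=q$. Lemma \ref{lift}(b) yields $u\colon L\to M_q$ with $\qhat u=h$ and $eu=1_X$. Being killed by $e$, the kernel of $u$ meets $C$ trivially. As $C$ is essential in $L$, the map $u$ is injective.

It remains to see that $(M_q,\qhat)$ is itself eligible. The case $(L,h)=(C,f)$ lets us regard $C$ as a submodule of $M_q$, with $eC=eM_q$ and $\qhat|_C=f$. Let $U\subseteq M_q$ be a submodule with $U\cap C=0$. Then $eU\subseteq U\cap C=0$, and so $\qhat(U)\subseteq\Delta(M)=0$. By Lemma \ref{lift}(c), $U=0$. Thus $C$ is essential in $M_q$.
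\end{proof}

\begin{rem}
The hypotheses entered only through Lemma \ref{pd}. For an arbitrary idempotent $e$, the same proof compares any full subcategory $\mathcal{X}=\add\mathcal{X}$ of $\gamod$ with its preimage $\{M\mid eM\in\mathcal{X}\}$. Conditions (i) and (ii) say precisely that $\pinf(\lamod)$ is the preimage of $\pinf(\gamod)$. For their necessity, test this equality on $\la(1-e)/J(1-e)$ and on $\la(1-e)$.
\end{rem}

\begin{ejem}
Suppose that (i) holds and $e\la(1-e)=0$, as for the sum of the precyclic vertices in \cite[Section 6.1]{HNS}. Then $e\la=\ga$, and the lift becomes
\[
M_q=\{(y,x)\in M\oplus X\mid ey=q(x)\},
\]
where $\lambda\in\la$ acts on $X$ as $e\lambda e$. If $\ga$ has left finitistic dimension zero, its minimal approximations are the projective covers. For a primitive idempotent $e_i\in\ga$, the minimal approximation of $\la e_i/Je_i$ is then $\ga e_i\cong\la e_i/(1-e)\la e_i$. This applies to truncated path algebras, whose approximations were determined in \cite{DH}.
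\end{ejem}

\section{Strong tilting modules and their endomorphism algebras}

A tilting module $T$, in the sense of \cite{Mi}, is {\it strong\/} if $\Ext^i_\la(N,T)=0$ whenever $\pdim N<\infty$ and $i\ge1$. We use two published facts.
\begin{itemize}
\item A strong tilting module exists if and only if $\pinf(\lamod)$ is contravariantly finite. The basic one, $T$, is then unique, and $\add T$ consists of the $V\in\pinf(\lamod)$ with $\Ext^1_\la(\pinf(\lamod),V)=0$ \cite{AR}.
\item A basic tilting module has as many indecomposable summands as there are simple modules, and it has finite projective dimension over its endomorphism ring \cite{Mi}.
\end{itemize}

Put $\la^\sharp=\End_\la(T)$. Left $\la^\sharp$-modules are the right modules over the strong tilt $\End_\la(T)^{\rm op}$ of \cite{HNS}. So iterated strong tilting is repetition of the step $\la\mapsto\la^\sharp$. We record two known consequences of the above; see \cite{Hu}.
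\smallskip

\noindent{\bf (A)} {\it If $p\colon A\to I$ is the minimal approximation of an injective cogenerator, then $\add A=\add T$.} Indeed, $p$ is onto, and $\Ext^1_\la(\pinf(\lamod),\Ker p)=0$ by Wakamatsu's lemma (see \cite{AR}). Hence $A\in\add T$. Conversely, an embedding $T\to I^r$ lifts to an embedding $T\to A^r$. This splits, because its cokernel has finite projective dimension.
\smallskip

\noindent{\bf (B)} {\it If $\pdim_\la N<\infty$, then $\pdim_{\la^\sharp}\Hom_\la(N,T)<\infty$.} Indeed, $\Hom_\la(-,T)$ keeps a finite projective resolution of $N$ exact, and sends its projective terms into $\add({}_{\la^\sharp}T)$.
\smallskip

Write $e=e_1+\dots+e_m$ and $1-e=e_{m+1}+\dots+e_n$ with orthogonal primitive idempotents. Let $S_i=\la e_i/Je_i$, with injective envelope $I_i$. The next result is due to \cite[Section 5]{HNS}. We follow the outline given there, with Lemma \ref{lift} in place of localization.

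\begin{teor}\label{tilt}
In Setting \ref{setting}, suppose that $\pinf(\lamod)$ is contravariantly finite. Let $T$ and $W$ be the basic strong tilting modules over $\la$ and $\ga$, and let $A_i\to I_i$ be minimal approximations.
\begin{enumerate}
\item The module $T'=\Hom_\ga(e\la,W)$ is a direct sum of $m$ pairwise nonisomorphic indecomposables $T_1,\dots,T_m$. It satisfies $eT'\cong W$ and $\add T'=\add(A_1\oplus\dots\oplus A_m)$.
\item For $j>m$ we have $A_j=T_j\oplus U_j$, where $U_j\in\add T'$, and $T_j$ is indecomposable with $S_j$ as its only simple submodule of finite projective dimension. Moreover $T\cong T_1\oplus\dots\oplus T_n$.
\item Let $e^\sharp\in\la^\sharp$ be the projection onto $T'$. Then $e^\sharp\la^\sharp e^\sharp\cong\ga^\sharp$, and the pair $(\la^\sharp,e^\sharp)$ again satisfies {\rm (i)} and {\rm (ii)}.
\end{enumerate}
\end{teor}

\begin{proof}
Put $RX=\Hom_\ga(e\la,X)$. For $M=0$, Lemma \ref{lift} says that $eRX=X$ and that restriction is a bijection
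\begin{equation*}
\Hom_\la(N,RX)\cong\Hom_\ga(eN,X). \tag{$*$}
\end{equation*}
In particular, $R$ is fully faithful and every $RX$ is torsionfree.
\smallskip

(1) As $R$ is fully faithful, $T'=RW$ is basic with $m$ indecomposable summands. Let $q\colon X\to Y$ be the minimal approximation of an injective cogenerator of $\gamod$. By $(*)$, the module $RY$ is injective, and it contains $S_i$ exactly when $i\le m$. By $(*)$ and Lemma \ref{pd}, $Rq$ is its minimal approximation. So $\add(A_1\oplus\dots\oplus A_m)=\add RX$, which equals $\add RW$ by (A).
\smallskip

(2) Let $\Sigma$ be the sum of the simple submodules of $A_j$ of finite projective dimension. No simple $S\subseteq\Sigma$ is killed by $A_j\to I_j$, since $A_j/S\to I_j$ would be a shorter approximation. So $\Sigma$ embeds in $\soc I_j=S_j$. The inclusion $S_j\to I_j$ lifts to $A_j$ by (i), whence $\Sigma\cong S_j$.

Thus $A_j=T_j\oplus U_j$, where $T_j$ is indecomposable and contains $\Sigma$, and $U_j$ is torsionfree. Comparing socles, we see that $T_1,\dots,T_n$ are pairwise nonisomorphic. By (A) they are summands of $T$, so they exhaust its $n$ summands. Being torsionfree and in $\add T$, each $U_j$ lies in $\add T'$.
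\smallskip

(3) By $(*)$, we have $e^\sharp\la^\sharp e^\sharp\cong\End_\la(T')\cong\ga^\sharp$. As a module over this ring,
\[
e^\sharp\la^\sharp=\Hom_\la(T,T')\cong\Hom_\ga(eT,W).
\]
This has finite projective dimension, by Lemma \ref{pd} and (B) applied to $\ga$. So (ii) holds.

For $j>m$, the $\la^\sharp$-module $\Hom_\la(S_j,T)$ has finite projective dimension by (B). Any nonzero $\alpha\colon S_j\to T$ is injective and has $\Ext^1_\la(\Coker\alpha,T)=0$, so every map $S_j\to T$ factors through $\alpha$. Hence $\Hom_\la(S_j,T)$ is simple. The projection onto $T_j$ does not annihilate it, so it is the simple module belonging to that idempotent. This proves (i).
\end{proof}

\begin{cor}\label{iterate}
In Setting \ref{setting}, and for every $k\ge1$, the category $\lamod$ can be strongly tilted $k$ times in succession if and only if $\gamod$ can. In particular, Theorem II holds.
\end{cor}

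\begin{proof}
The case $k=1$ is Theorem \ref{main}. When the first tilts exist, Theorem \ref{tilt}(3) allows us to apply induction to the pair $(\la^\sharp,e^\sharp)$, whose corner algebra is $\ga^\sharp$.
\end{proof}

\end{document}
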